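\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calQ}{\mathcal Q}
\title[Colourings that avoid a subset sum]{The number of colours needed\\ to avoid a subset sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f(n,m)$ be the least number of colours in a colouring of $\{1,\ldots,n\}$
in which $m$ is not a sum of distinct integers of one colour. Conlon, Fox and
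Pham found its order of magnitude. We determine $f(n,m)$ up to a rounding when
$m/n^{5/3}\to\infty$. We also prove an asymptotic formula for $m=o(n^2)$ that
holds as soon as $m$ has larger order than $n^{3/2}(\log\log n/\log n)^{1/2}$,
and fails when $m$ has exactly this order. For every fixed number $r$ of
colours, we find to within $O_r(1)$ the least $n$ that forces a monochromatic
sum $m$, and we show that the least total of a set forcing such a sum is
$rm+\Theta_r(\sqrt m)$. This closes the two logarithmic gaps left by
Bollob\'as, Erd\H{o}s and Jin for $r=2$, and extends both results to every $r$.
\end{abstract}
\maketitle

\section{Introduction}

For a finite set $A$ of positive integers, let $\sigma(A)$ be the sum of its
elements and let $\Sigma(A)$ be the set of its subset sums. A colouring
\emph{avoids} $m$ if $m\notin\Sigma(A)$ for every colour class $A$. Put
$[n]=\{1,\ldots,n\}$. For $n<m$ we study
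\[
 f(n,m)=\min\{r:\text{ some $r$-colouring of $[n]$ avoids $m$}\},
\]
and we write $f(m)=f(m-1,m)$.

Erd\H{o}s asked for the growth of $f(m)$. Alon and Erd\H{o}s \cite{AE} proved
that $f(m)=m^{1/3+o(1)}$, and Vu \cite{Vu} improved their lower bound. Conlon,
Fox and Pham \cite[Theorem~1.5]{CFP} then showed that
\begin{equation}\label{eq:cfp}
 f(m)\asymp\frac{m^{1/3}\,(m/\varphi(m))}{(\log m)^{1/3}(\log\log m)^{2/3}},
\end{equation}
where $\varphi$ is Euler's function. They also determined $f(n,m)$ up to an
absolute constant factor \cite[Theorem~1.6]{CFP}.

Bollob\'as, Erd\H{o}s and Jin \cite{BEJ} had posed the problem with the number
of colours fixed. Say that a set \emph{$r$-forces} $m$ if none of its
$r$-colourings avoids $m$. Let $N_r(m)$ be the least $n$ for which $[n]$
$r$-forces $m$, and let $M_r(m)$ be the least value of $\sigma(A)$ over sets
$A\subseteq[m-1]$ that $r$-force $m$. They proved that $N_2(m)$ equals
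$2\sqrt m$ up to an error of logarithmic size. They also proved that
\begin{equation}\label{eq:bej}
 M_2(m)\ge 2m+\sqrt{2m}/8
\end{equation}
for large $m$, with an upper bound whose second term is larger by a logarithmic
factor. We remove both logarithms and treat every $r$.

The answers depend on the minimal nondivisors of $m$. With $v_p$ denoting the
$p$-adic valuation, put
\[
 \calQ=\calQ(m)=\{p^{v_p(m)+1}:p\text{ prime}\}=\{q_1<q_2<\cdots\}.
\]
These numbers are pairwise coprime, and a positive integer fails to divide $m$
exactly when it is a multiple of one of them.

\begin{mainresult}\label{th:fixed}
Fix $r\ge2$, and put
\[
 \kappa_r(m)=\max_{0\le j<r}\ (r-j)\prod_{i=1}^j\frac{q_i}{q_i-1}.
\]
For all sufficiently large $m$,
\[
 N_r(m)=\sqrt{2\kappa_r(m)\,m}+O_r(1)
 \qquad\text{and}\qquad
 M_r(m)=rm+\Theta_r(\sqrt m).
\]
\end{mainresult}

Thus $N_2(m)=2\sqrt m+O(1)$, while $N_3(m)$ is $\sqrt{8m}+O(1)$ for odd $m$ and
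$\sqrt{6m}+O(1)$ for even $m$.

An almost exact formula survives when the number of colours grows like a power
of $n$. For a finite set $T\subseteq\calQ$, let $W(T)$ be the sum of the
integers in $[n]$ that are divisible by no member of $T$. Define
\[
 F(n,m)=\min_T\left(|T|+\frac{W(T)}m\right).
\]

\begin{mainresult}\label{th:exact}
There is an absolute constant $C_*$ such that, whenever $C_*n^{3/2}\le m\le n^2$,
\[
 \left\lceil F(n,m)-\frac{C_*n^5}{m^3}\right\rceil\le f(n,m)\le
 \left\lceil F(n,m)+\frac{C_*n^5}{m^3}\right\rceil .
\]
\end{mainresult}

When $m/n^{5/3}\to\infty$, this leaves at most two values for $f(n,m)$. It gives
$f(n,m)=\lceil F(n,m)\rceil$ unless $F(n,m)$ is within $o(1)$ of an integer.

To state the asymptotic formula, put
\[
 R=\frac{n^2}{2m},\qquad \Lambda=\frac{\log\log n}{\log n},\qquad
 K=\frac{m}{n^{3/2}\Lambda^{1/2}} .
\]
Let $\omega$ be Buchstab's function and $\gamma$ Euler's constant, and set
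\[
 G(n,m)=e^\gamma\,\omega\!\left(\frac{\log n}{\log R}\right)R
 \prod_{p\le R}\left(1-p^{-v_p(m)-1}\right).
\]

\begin{mainresult}\label{th:asymptotic}
Let $n\to\infty$ with $n<m=o(n^2)$.
\begin{enumerate}
\item If $K\to\infty$, then $f(n,m)\sim G(n,m)$.
\item If $K$ stays between two positive constants, then
$\limsup f(n,m)/G(n,m)<1$.
\item If $K\to0$, then $f(n,m)\sim f(m)$.
\end{enumerate}
\end{mainresult}

By (ii), the range in (i) is best possible. We do not obtain an asymptotic
formula in case (ii), or for $f(m)$ itself; there the order of magnitude from
\cite{CFP} remains the best estimate we know.

All three theorems rest on one statement about a single colour class. Call
$A\subseteq\Z$ \emph{$(\beta,k)$-sparse} if $|A\cap P|\le\beta|P|$ for every
finite arithmetic progression $P$ with at least $\sqrt k/2$ terms. Every set is
$(1,k)$-sparse.

\begin{proposition}\label{prop:main}
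There is an absolute constant $C$ with the following property. Let
$0<\beta\le1$ and $k>0$, and let $A\subseteq[n]$ be $(\beta,k)$-sparse with
$|A|\ge k$. Put $u=\beta n/k$, and suppose that $\beta^{-2}\le u\le k/C$. Then
there is a positive integer $g\le2u$ such that $B=A\cap g\Z$ satisfies
$|A\setminus B|\le Cu$ and
\[
 g\Z\cap[\,Cun,\ \sigma(B)-Cun\,]\subseteq\Sigma(B).
\]
\end{proposition}

For $\beta=1$ this is close to the homogeneous form, due to Conlon, Fox and Pham
\cite[Theorem~1.9 and Section~6]{CFP}, of a theorem of Szemer\'edi and Vu
\cite{SV}. Those results need $|A|\ge C\sqrt n$. The proposition needs only
$|A|\ge\sqrt{C\beta n}$, and this is what reaches the end of the range in
Theorem~\ref{th:asymptotic}. The use of an upper-bound sieve on progressions of
almost periods goes back to the proof of \eqref{eq:cfp}.

The proof of the proposition builds two sets of subset sums, from disjoint parts
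of $A$, that are almost invariant under the unused elements. A theorem of Tao
and Vu then places a progression in their sum. This device is due to Liu
\cite[Section~8]{Liu}. There it costs a logarithmic factor, which we cannot
afford. We avoid the loss by starting each construction from a large pool, of
which a sum uses only one element, and by stopping where the set is smallest
relative to cubic growth. Sparseness rules out progressions of rank two.

The upper bounds use the colourings by multiples and by small total of Alon and
Erd\H{o}s \cite{AE}. The last section also uses residue classes to a modulus
with many small prime factors, as introduced in \cite[Section~1.2.1]{CFP}.

\section{Notation and tools}

Intervals consist of integers. For $Z\subseteq\Z$ and a positive integer $\ell$,
the set $\ell Z$ is the $\ell$-fold sumset, with repetitions allowed. For a
finite nonempty $Y\subseteq\Z$, put
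\[
 \partial_Y(z)=\frac{|(Y+z)\setminus Y|}{|Y|}.
\]
We have
\begin{equation}\label{eq:boundary}
 \partial_Y(-z)=\partial_Y(z),\qquad
 \partial_Y(z+z')\le\partial_Y(z)+\partial_Y(z'),\qquad
 \sum_{z\in\Z}\bigl(1-\partial_Y(z)\bigr)=|Y|.
\end{equation}

A \emph{symmetric progression of rank $d$} is a set
$Q=\{\sum_{i\le d}x_ig_i:|x_i|\le w_i\}$, where the $g_i$ and $w_i$ are positive
integers and the $x_i$ run over integers. It is \emph{proper} if these sums are
distinct. Note that $\ell Q$ is obtained by multiplying every $w_i$ by $\ell$.
We need the case $d=3$, for the group $\Z$, of \cite[Theorem~1.21]{TV}.

\begin{theorem}[Tao--Vu]\label{thm:tv}
There is an absolute positive integer $C_0$ such that the following holds. If
$Z\subseteq\Z$ is finite and nonempty and $\ell^3|Z|\ge C_0|\ell Z|$, then there
are a proper symmetric progression $Q$ of rank at most two and integers $x,x'$
with
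\[
 x+Q\subseteq\ell Z\subseteq x'+C_0Q.
\]
\end{theorem}

Let $\Phi(x,z)$ count the positive integers up to $x$ with no prime factor at
most $z$. Uniformly for $x\ge z\ge2$,
\begin{equation}\label{eq:buchstab}
 \Phi(x,z)=\frac{x\,\omega(\log x/\log z)-z}{\log z}
 +O\!\left(\frac{x}{\log^2z}\right).
\end{equation}
The function $\omega$ is continuous on $[1,\infty)$, takes values between $1/2$
and $1$, and tends to $e^{-\gamma}$; see \cite[Chapter~III.6]{Ten}.

We also use Brun's upper bound \cite[Theorem~2.2]{HR}. If $\mathcal P$ is a set
of primes not exceeding $N^{1/4}$, then the number of integers in $[N]$ outside
one prescribed residue class modulo each $p\in\mathcal P$ is
\begin{equation}\label{eq:brun}
 O\Bigl(N\prod_{p\in\mathcal P}(1-1/p)\Bigr).
\end{equation}
Mertens' theorem, the bound $N/\varphi(N)\ll\log\log N$, and the divisor bound
$\tau(N)\le N^{O(1/\log\log N)}$ are used without further reference.

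\section{A long progression of subset sums}

This section proves Proposition~\ref{prop:main}. Put
\[
 c=2C_0,\qquad \eta=\frac1{10c(4c+2)} .
\]
We choose absolute constants $C_1$, $L$ and $C$ in this order, each sufficiently
large in terms of the earlier ones. Since $u\ge1$, we have $k\ge C$.

\subsection*{Removing a common divisor}
Start from $g=1$. As long as there is a $d\ge2$ for which at most $Lu/\sqrt g$
elements of $A\cap g\Z$ lie outside $dg\Z$, replace $g$ by $dg$. Each step at
least doubles $g$, so fewer than $4Lu\le k/2$ elements are lost in all. In
particular the process ends. For the final $g$, the set $B=A\cap g\Z$ satisfies
$|A\setminus B|\le Cu$ and $|B|\ge k/2$. Sparseness, applied to the multiples of
$g$ in $[n]$, gives $k/2\le\beta n/g$, that is, $g\le2u$.

We may assume $\sigma(B)\ge2Cun$, since otherwise the required interval is
empty. Put
\[
 B^*=\{b/g:b\in B\},\qquad n^*=n/g,\qquad v=u/\sqrt g .
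\]
The set $B^*$ is again $(\beta,k)$-sparse. For every $d\ge2$, more than $Lv$ of
its elements are not divisible by $d$. From $g\le2u$ and $u\ge\beta^{-2}$ we get
\begin{equation}\label{eq:v}
 \frac1{2\beta}\le v\le u,\qquad \beta n^*\le vk,\qquad n^*\le2v^2k .
\end{equation}

\subsection*{Two pools}
There is a partition $B^*=P_1\cup P_2\cup D$ such that
\begin{equation}\label{eq:pools}
 |P_1|,|P_2|\ge k/100,\qquad |D|\ge k/3,\qquad
 \sigma(D)\ge\tfrac34\sigma(B^*),
\end{equation}
and such that
\begin{equation}\label{eq:diverse}
 |D\setminus d\Z|\ge Lv/2\qquad(2\le d\le4v).
\end{equation}
To see this, assign the elements independently to $P_1$, $P_2$ and $D$ with
probabilities $1/20$, $1/20$ and $9/10$. By Markov's inequality, the condition on
$\sigma(D)$ fails with probability at most $2/5$. By Chernoff's bound, the other
conditions fail with total probability at most
$3e^{-\Omega(k)}+4ve^{-\Omega(Lv)}$. This is less than $1/2$, because $k$ and $L$
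are large and $v\ge1/2$.

\subsection*{Two almost invariant sets}
Let $J=\lceil C_1v\rceil$, so that $J\le(C_1+2)v$. Start with $X_0=P_1$. For
$j=1,\ldots,J$, choose an unused $a_j\in D$ that maximizes the size of
\[
 X_j=X_{j-1}\cup(X_{j-1}+a_j).
\]
Let $U_1$ consist of the $J$ chosen elements. Run the same procedure from $P_2$,
choosing from $D\setminus U_1$, to get $U_2$. Put
\[
 Z=D\setminus(U_1\cup U_2),\qquad Z_0=Z\cup\{0\}.
\]
Then $|Z|\ge k/4$, and every element of $Z$ was available at every step of both
runs.

Consider either run, and choose $j\in[1,J]$ to minimize $|X_j|/j^3$. The elements
of $X_J$ are positive integers at most $(J+1)n^*\le2Jn^*$. Hence
$|X_j|\le2j^3n^*/J^2$, and \eqref{eq:v} gives
\begin{equation}\label{eq:size}
 |X_j|\le\frac{4j^3k}{C_1^2},\qquad
 |X_j|\le\frac{2j^2n^*}{J}\le\frac{2j^2k}{C_1\beta}.
\end{equation}
As $|X_j|\ge k/100$, the first bound yields $j^3\ge C_1^2/400$. We may therefore
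assume $j\ge8/\eta$. Comparing $j$ with $j-1$, we obtain
\[
 \frac{|X_j|}{|X_{j-1}|}\le\left(\frac j{j-1}\right)^3\le1+\frac4j .
\]
By the choice of $a_j$, the set $Y=X_{j-1}$ satisfies $\partial_Y(a)\le4/j$ for
all $a\in Z$.

Write $j_i$ and $Y_i$ for the index and the set obtained from run $i$. Each
element of $Y_i$ is a subset sum of $P_i\cup U_i$ and is at most $2Jn^*$. Put
$\ell=\lfloor\eta\min(j_1,j_2)/4\rfloor$. By \eqref{eq:boundary},
\begin{equation}\label{eq:invariant}
 \partial_{Y_i}(z)\le\eta\qquad(z\in\ell Z_0,\ i=1,2),
\end{equation}
and consequently $|\ell Z_0|\le2|Y_i|$. Apply \eqref{eq:size} to the run with the
smaller index, which is at most $8\ell/\eta$. For $C_1$ large enough this gives
\begin{equation}\label{eq:small}
 |\ell Z_0|\le\frac{\ell^3k}{4C_0},\qquad
 |\ell Z_0|\le\frac{\ell^2k}{13c^2\beta}.
\end{equation}

\subsection*{Reduction to rank one}
The first bound in \eqref{eq:small} allows us to apply Theorem~\ref{thm:tv} to
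$Z_0$. Since $0\in Q$, $0\in\ell Z_0$ and $Q=-Q$, the resulting progression
satisfies
\begin{equation}\label{eq:Q}
 |Q|\le|\ell Z_0|,\qquad Q\subseteq\ell Z_0-\ell Z_0,\qquad
 \ell Z_0\subseteq cQ .
\end{equation}
We claim that there are positive integers $h,w$ for which $I=\{ht:|t|\le w\}$
satisfies
\begin{equation}\label{eq:I}
 I\subseteq(4c+2)Q,\qquad Z\subseteq cI .
\end{equation}
Rank zero is impossible, because $Z$ contains a positive integer. In rank one we
take $I=Q$. Suppose that $Q$ has rank two, with generators $g_1,g_2$ and widths
$w_1,w_2$.

First let $2cQ$ be proper. Take $a\in Z$, and let $(x_1,x_2)$ be its coordinates
in $cQ$. The multiples $ta$ with $0\le t\le\ell$ all lie in $cQ$. By properness of
$2cQ$ and induction on $t$, their coordinates are $(tx_1,tx_2)$. Thus
\[
 |x_i|\le w_i':=\lfloor cw_i/\ell\rfloor\qquad(i=1,2).
\]
Suppose that both $w_i'$ are positive. The proper progression $Q'$ with these
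widths contains $Z$, and
\[
 |Q'|\le9w_1'w_2'\le3c^2|Q|/\ell^2 .
\]
Cutting $Q'$ along its longer side partitions it into arithmetic progressions
with at least $|Q'|^{1/2}\ge\sqrt k/2$ terms each. Sparseness, \eqref{eq:small}
and \eqref{eq:Q} now give $k/4\le\beta|Q'|\le3k/13$, which is false. So one
width vanishes, say $w_2'=0$. Then \eqref{eq:I} holds with $h=g_1$ and $w=w_1$.

Now let $2cQ$ be improper. Then $y_1g_1+y_2g_2=0$ for some nonzero integers $y_i$
with $|y_i|\le4cw_i$. Put $h=\gcd(g_1,g_2)$ and $e_i=g_i/h$. Since $e_1\mid y_2$
and $e_2\mid y_1$,
\[
 e_1\le4cw_2,\qquad e_2\le4cw_1 .
\]
Take $w=w_1e_1+w_2e_2$. Then $Q\subseteq I$, and hence $Z\subseteq cI$. By
symmetry assume $w_1e_1\le w_2e_2$. Every integer $t$ with $|t|\le w$ can be
written as $x_1e_1+x_2e_2$ with $0\le x_1<e_2$, and then
\[
 |x_1|\le4cw_1,\qquad |x_2|\le2w_2+e_1\le(4c+2)w_2 .
\]
This completes the proof of \eqref{eq:I}.

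In fact $h=1$. All elements of $Z$ are multiples of $h$ not exceeding $n^*$, so
sparseness and \eqref{eq:v} give $k/4\le\beta n^*/h\le vk/h$. Thus $h\le4v$. If
$h\ge2$, then \eqref{eq:diverse} provides $Lv/2>2J$ elements of $D$ outside
$h\Z$, and one of them lies in $Z$. This is a contradiction.

\subsection*{Filling the interval}
Put $H=[-cw,cw]=cI$. By \eqref{eq:boundary}, \eqref{eq:invariant}, \eqref{eq:Q}
and \eqref{eq:I},
\[
 \partial_{Y_i}(z)\le2c(4c+2)\eta=1/5\qquad(z\in H).
\]
Averaging over $Y_i$, we find $y_i\in Y_i$ such that $y_i+z\notin Y_i$ for at most
$|H|/5$ values $z\in H$. Given $t\in H$, more than $|H|/2$ values $z\in H$ have
$t-z\in H$. For one of these, both $y_1+z\in Y_1$ and $y_2+t-z\in Y_2$. Therefore
\[
 y_1+y_2+H\subseteq Y_1+Y_2\subseteq\Sigma(B^*\setminus Z).
\]
The last inclusion holds because $P_1\cup U_1$ and $P_2\cup U_2$ are disjoint.

This interval begins at some $s\le4Jn^*$, and it is longer than every element of
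$Z$. Adjoining the elements of $Z$ one by one therefore extends it without gaps,
so $\Sigma(B^*)$ contains $[s,s+\sigma(Z)]$. We have
$\sigma(B^*)\ge2Cun^*\ge8Jn^*$, and so \eqref{eq:pools} gives
\[
 \sigma(Z)\ge\tfrac34\sigma(B^*)-2Jn^*\ge\tfrac12\sigma(B^*).
\]
Passing to complementary subsets, we conclude that $\Sigma(B^*)$ contains
$[4Jn^*,\sigma(B^*)-4Jn^*]$. Since $4J\le Cu$, multiplication by $g$ proves
Proposition~\ref{prop:main}. \qed

\section{Heavy and light colour classes}

From now on $C$ is the constant of Proposition~\ref{prop:main}, and
\[
 k=\frac mn,\qquad\text{so that}\qquad \frac nk=2R,\qquad k^2=K^2n\Lambda .
\]

\begin{lemma}\label{lem:packing}
Let $n<m$. Every $S\subseteq[n]$ has a colouring that avoids $m$ and uses at most
$\lceil\sigma(S)/(m-n)\rceil$ colours. Consequently, for every finite
$T\subseteq\calQ$,
\begin{equation}\label{eq:upper}
 f(n,m)\le|T|+\left\lceil\frac{W(T)}{m-n}\right\rceil .
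\end{equation}
\end{lemma}

\begin{proof}
Fill the classes in turn, opening a new one when the next element would raise
the current sum to $m$ or more. All sums are less than $m$. Every class except
the last has sum at least $m-n$, and the last is nonempty. For \eqref{eq:upper},
first spend one colour on the uncoloured multiples of each $q\in T$. These
classes avoid $m$ because $q\nmid m$.
\end{proof}

The next lemma shows that no colouring does much better.

\begin{lemma}\label{lem:classes}
Let $S\subseteq[n]$ be $(\beta,k)$-sparse, put $u=2\beta R$, and suppose that
$\beta^{-2}\le u\le k/C$. If some $r$-colouring of $S$ avoids $m$, then there are
an integer $0\le b\le r$ and a set $T\subseteq\calQ\cap[1,2u]$ with $|T|\le b$
such that
\begin{equation}\label{eq:classes}
 \sigma\bigl(\{x\in S:q\nmid x\text{ for all }q\in T\}\bigr)\le(r-b)m+2Crun .
\end{equation}
\end{lemma}

\begin{proof}
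Call a class $A$ \emph{heavy} if $\sigma(A)>m+2Cun$, and \emph{light} otherwise.
Let $b$ be the number of heavy classes. A heavy class has at least $k$ elements,
so Proposition~\ref{prop:main} supplies $g$ and $B$. We have
\[
 Cun\le m\le\sigma(A)-2Cun\le\sigma(B)-Cun .
\]
Since $m\notin\Sigma(B)$, it follows that $g\nmid m$. Choose a member $q$ of
$\calQ$ dividing $g$. Then $q\le2u$, and all but at most $Cu$ elements of $A$ are
multiples of $q$. Let $T$ be the set of the chosen numbers $q$. A heavy class
contributes at most $Cun$ to the left side of \eqref{eq:classes}, and a light
class contributes at most $m+2Cun$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Here $R\ge1/2$ and $m\ge2n$. Also $W(T)\le n^2=2Rm$ for every $T$, whence
\[
 \frac{W(T)}{m-n}-\frac{W(T)}m\le\frac{4R}k=\frac{8R^2}n\le\frac{16R^3}n .
\]
As $R^3/n=n^5/(8m^3)$, the upper bound follows from \eqref{eq:upper}. Taking
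$T=\varnothing$ in \eqref{eq:upper} also shows that $r=f(n,m)$ is at most $6R$.

For the lower bound, apply Lemma~\ref{lem:classes} with $S=[n]$ and $\beta=1$.
Its hypothesis holds when $C_*^2\ge C$. We obtain
\[
 F(n,m)\le b+\frac{W(T)}m\le r+\frac{4CrR}k\le r+\frac{48CR^3}n .
\]
Since $r$ is an integer, the theorem follows.
\end{proof}

\section{A fixed number of colours}

We prove Theorem~\ref{th:fixed}. Implied constants in this section may depend on
$r$, and $m$ is sufficiently large. For every $d\ge1$, the multiples of $d$ in
$[n]$ have sum $n^2/(2d)+O(n)$. Inclusion--exclusion therefore gives
\begin{equation}\label{eq:ie}
 W(T)=\frac{n^2}2\prod_{q\in T}\left(1-\frac1q\right)+O(n)\qquad(|T|\le r).
\end{equation}
Put $\Pi_j=\prod_{i\le j}(1-1/q_i)$ and $\kappa=\kappa_r(m)$. Since $q_i\ge i+1$,
we have $\Pi_j\ge1/(j+1)$ and $r\le\kappa\le r^2$.

\subsection*{The function $N_r$}
Choose $j<r$ with $\kappa=(r-j)/\Pi_j$, and take $T=\{q_1,\ldots,q_j\}$. Let
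$n=\lfloor\sqrt{2\kappa m}\rfloor-t$, where the integer $t$ is large in terms of
$r$. By \eqref{eq:ie}, $W(T)\le(r-j)(m-n)$. Hence $f(n,m)\le r$ by
\eqref{eq:upper}, and $N_r(m)>n$.

Now let $n=\lceil\sqrt{2\kappa m}\rceil+t$, and suppose that some $r$-colouring of
$[n]$ avoids $m$. For large $m$ we have $1\le R\le r^2+1$, so
Lemma~\ref{lem:classes} applies with $\beta=1$. Together with \eqref{eq:ie}, it
gives
\[
 \frac{n^2}2\,\Pi_b\le(r-b)m+O(n)
\]
for some $b\le r$, with an implied constant independent of $t$. Thus
$n^2/2\le\kappa m+O(n)$. This is false when $t$ is large in terms of $r$, so
$N_r(m)\le n$.

\subsection*{The function $M_r$}
Choose $z=z(r)$ so large that $\rho=\prod_{p\le z}(1-1/p)$ satisfies
$z\ge4(r/\rho+1)$. Let $n=\lceil\sqrt{2rm/\rho}\rceil+t$, and let $S$ consist of
the integers in $[n]$ with no prime factor at most $z$. Then
$\sigma(S)=\rho n^2/2+O(n)$, and $4R\le z$ for large $m$. Suppose that an
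$r$-colouring of $S$ avoids $m$, and apply Lemma~\ref{lem:classes} with
$\beta=1$. The members of $T$ are at most $z$, so they divide no element of $S$.
Hence $\sigma(S)\le rm+O(n)$, which is false for large $t=t(r)$. Thus $S$
$r$-forces $m$, and $M_r(m)\le rm+O(\sqrt m)$.

In view of \eqref{eq:bej}, the lower bound will follow from
\begin{equation}\label{eq:step}
 M_r(m)\ge M_{r-1}(m)+m\qquad(r\ge3).
\end{equation}
Suppose that $A\subseteq[m-1]$ $r$-forces $m$. Then $\sigma(A)>2m$ by
\eqref{eq:bej}. Go through $A$ in decreasing order and build a set $A_1$. Skip an
element if adding it would make the sum exactly $m$, add it otherwise, and stop
once the sum exceeds $m$.

The first skipped element, if there is one, is less than $m/2$. Between two
successive skips we add an element larger than the second skipped one, so each
skipped element is less than half the previous one. The skipped elements
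therefore total less than $m$. Since $\sigma(A)>2m$, the procedure stops with
$\sigma(A_1)>m$. The last element added is the smallest, so every proper subset
of $A_1$ has sum less than $m$. Hence $m\notin\Sigma(A_1)$, and $A\setminus A_1$
must $(r-1)$-force $m$. This proves \eqref{eq:step} and Theorem~\ref{th:fixed}.
\qed

\section{The asymptotic formula}

For $z\ge2$, put $T_z=\{p^{v_p(m)+1}:p\le z\}$. Let $S_z$ be the set of integers
in $[n]$ divisible by no member of $T_z$, and define
\[
 \delta(z)=e^\gamma\,\omega\!\left(\frac{\log n}{\log z}\right)
 \prod_{p\le z}\left(1-p^{-v_p(m)-1}\right).
\]
Thus $G(n,m)=R\,\delta(R)$, and $\delta(z)\gg1/\log z$. By Mertens' theorem and
the stated properties of $\omega$,
\begin{equation}\label{eq:slow}
 \delta(z)\sim\delta(R)\qquad\text{if }\log z\sim\log R\to\infty
 \text{ and }z,R\le n^{3/5}.
\end{equation}

\begin{lemma}\label{lem:sifted}
Let $n\to\infty$, $m\le n^2$, and $z\to\infty$ with $z\le n^{3/5}$.
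\begin{enumerate}
\item Uniformly for $n/\log n\le t\le n$, we have $|S_z\cap[1,t]|\sim\delta(z)t$.
Moreover, $W(T_z)\sim\delta(z)n^2/2$.
\item If $z\ge n^{1/20}$, then $|S_z\cap P|\ll\Lambda|P|$ for every arithmetic
progression $P$ with $|P|\ge n^{1/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_z$ be the largest divisor of $m$ composed of primes at most $z$. An
integer $x\le n$ lies in $S_z$ exactly when $x=sy$, where $s\mid m_z$ and $y$ has
no prime factor at most $z$. This factorization is unique, so
\[
 |S_z\cap[1,t]|=\sum_{s\mid m_z}\Phi(t/s,z).
\]
Put $\epsilon=(\log\log n)^{-1/2}$. By the divisor bound, the reciprocals of the
divisors $s>n^\epsilon$ have sum $o(1/\log n)$, and these terms contribute
$o(t/\log n)$. For the other divisors, $t/s=n^{1-o(1)}$, and \eqref{eq:buchstab}
gives
\[
 \Phi(t/s,z)\sim\frac ts\cdot\frac{\omega(\log n/\log z)}{\log z}
\]
uniformly. Since
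\[
 \sum_{s\mid m_z}\frac1s=\prod_{p\le z}\frac{1-p^{-v_p(m)-1}}{1-1/p},
\]
Mertens' theorem proves the first assertion of (i). The second follows by
partial summation.

For (ii), let $d$ be the difference of $P$. If $d>n$, then $|S_z\cap P|\le1$.
Otherwise, each prime $p\le n^{1/20}$ with $p\nmid dm$ excludes one residue class
of indices in $P$. By \eqref{eq:brun},
\[
 |S_z\cap P|\ll\frac{|P|}{\log n}\cdot\frac{dm}{\varphi(dm)}\ll\Lambda|P|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asymptotic}\textup{(i)}]
The hypotheses give $R\to\infty$, $R\le n^{1/2+o(1)}$ and $k\ge n^{1/2-o(1)}$.
First take $z=R/\sqrt{\log R}$. Then
\begin{equation}\label{eq:few}
 |T_z|+1\ll R/(\log R)^{3/2}=o(G(n,m)).
\end{equation}
By \eqref{eq:upper}, \eqref{eq:slow} and Lemma~\ref{lem:sifted}(i), we get
$f(n,m)\le(1+o(1))G(n,m)$.

For the lower bound, take $z=4R$ and $S=S_z$. If $R\le n^{2/5}$, put $\beta=1$.
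Then $u=2R=o(k)$. If $R>n^{2/5}$, Lemma~\ref{lem:sifted}(ii) shows that $S$ is
$(\beta,k)$-sparse with $\beta$ a constant multiple of $\Lambda$. In this case
$u=2\beta R\ge\beta^{-2}$ and
\[
 \frac uk=\frac{\beta n}{k^2}\ll\frac1{K^2}=o(1).
\]
In both cases Lemma~\ref{lem:classes} applies with $r=f(n,m)$. Since $2u\le z$,
the set $T$ that it supplies lies in $T_z$, and no element of $S$ is removed in
\eqref{eq:classes}. Hence
\[
 W(T_z)=\sigma(S)\le rm\,(1+2Cu/k)=(1+o(1))rm .
\]
Lemma~\ref{lem:sifted}(i) and \eqref{eq:slow} give $r\ge(1-o(1))G(n,m)$.
\end{proof}

\section{The critical range and below}

\begin{lemma}\label{lem:modulus}
For large $m$ and $m^{1/4}\le y\le m$, there is an integer $d\in[y,2y]$, coprime
to $m$, with
\[
 \frac{\varphi(d)}d\asymp\frac{m}{\varphi(m)\log\log m}.
\]
\end{lemma}

\begin{proof}
Let $d_0\le m^{1/9}$ be the product of the primes $p\le\frac1{10}\log m$ that do
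not divide $m$. The larger prime factors of $m$ have reciprocal sum $O(1)$, so
$\varphi(d_0)/d_0$ has the stated order. There are more than $\log_2m$ primes
between $y/d_0$ and $2y/d_0$. Multiply $d_0$ by one that does not divide $m$.
\end{proof}

For such a modulus we use the following observation. If distinct integers, all
congruent to a unit $a$ modulo $d$, have sum $m$, then their number is congruent
to
\begin{equation}\label{eq:count}
 j(a)\equiv a^{-1}m\pmod d,\qquad 1\le j(a)\le d .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:asymptotic}\textup{(ii)}]
Let $z=R/\sqrt{\log R}$. We shall cover a positive proportion of $S_z$ by classes
that avoid $m$ although their sums exceed $m$ by a constant factor.

Let $\theta>0$ be a small constant to be chosen, and take $d$ from
Lemma~\ref{lem:modulus} with $y=\theta k$. Since $K\asymp1$, we have $k=o(z)$.
Thus every element of $S_z$ is coprime to $d$. Also
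\[
 \delta(z)\asymp\frac{m}{\varphi(m)\log n}\asymp\Lambda\frac{\varphi(d)}d .
\]
Put $E=\Lambda n/d$, and let $S'$ be the set of elements of $S_z$ exceeding $n/2$.
By Lemma~\ref{lem:sifted}, there are absolute constants $c_1,c_2>0$ such that
$|S'|\ge c_1\varphi(d)E$ and, for each fixed $\xi>0$ and large $n$, a residue
class modulo $d$ has at most $c_2\xi E$ elements of $S'$ in any interval of
length $\xi n$. Take $\xi=\min\{1,c_1/(4c_2)\}$. As $E\ge k/(2\theta K^2)$, we
can fix $\theta\le\xi/3$ so small that $c_1E\ge32k$. Put $m'=(1+\theta/4)m$.

Suppose that a residue class $a$ contains at least $c_1E/2$ uncoloured elements
of $S'$. Call the smallest $\lceil3k\rceil$ of them \emph{low} and the largest
$\lceil3k\rceil$ \emph{high}. At least $c_1E/4$ elements lie between the two
groups, so the groups are more than $\xi n$ apart. Each group has sum greater
than $m'$.

Fix an ordering of each group. Form $A_i$ from the first $i$ high elements,
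followed by as few of the first low elements as are needed to reach a sum of at
least $m'$. Let $i$ run from $0$ until no low element is needed. Then
\[
 m'\le\sigma(A_i)<m'+n .
\]
One more high element displaces at most two low ones, so the sizes of
consecutive sets differ by at most one. If $x$ is the largest low element, the
first set is larger than the last by at least
\[
 \frac{m'}x-\frac{m'}{x+\xi n}-1\ge\xi k-1\ge d .
\]
Therefore some $A_i$ has size congruent to $j(a)-1$ modulo $d$.

This set avoids $m$. Indeed, by \eqref{eq:count}, the complement in $A_i$ of a
subset with sum $m$ would have at least $d-1$ elements. Its sum would exceed
$(d-1)n/2\ge\theta m/2-n/2$, whereas it is less than $\theta m/4+n$. Give $A_i$ a
new colour, and repeat for as long as possible.

When we stop, at least $c_1\varphi(d)E/2\gg\delta(z)n$ elements of $S'$ are
coloured. Their sum $W_1$ thus satisfies $W_1\gg W(T_z)$. Colour the rest of
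$S_z$ by Lemma~\ref{lem:packing}, and use $|T_z|$ colours for
$[n]\setminus S_z$. This gives
\[
 f(n,m)\le|T_z|+\frac{W_1}{(1+\theta/4)m}+\frac{W(T_z)-W_1}{m-n}+1 .
\]
Since $W(T_z)/m\sim G(n,m)$, the assertion follows from \eqref{eq:few}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asymptotic}\textup{(iii)}]
Clearly $f(n,m)\le f(m)$. It suffices to colour the integers $x$ with $n<x<m$,
avoiding $m$, with $o(f(m))$ colours. We use the constructions of
\cite{AE,CFP}.

If $k\le m^{1/4}$, give colour $j$ to those $x$ with $m/(j+1)\le x<m/j$. Any $j$
such integers have sum less than $m$, and any $j+1$ distinct ones have sum
greater than $m$. At most $k=o(f(m))$ colours occur.

Otherwise take $d$ from Lemma~\ref{lem:modulus} with $y=k$. Spend one colour on
the multiples of each prime dividing $d$. A representation of $m$ by integers
exceeding $n$ has fewer than $d$ terms. Within a unit class $a$ it must therefore
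have exactly $j(a)$ terms. Split that class into the integers below $m/j(a)$ and
the others. Both parts avoid $m$; when $j(a)=1$, the second part is empty. The
number of colours used is
\[
 2\varphi(d)+O(\log m)\ll\frac{k\,m}{\varphi(m)\log\log m}.
\]
Finally, $m^{2/3}\le n<m$ and $k^3=K^2m\Lambda$, so
$k=o\bigl((m\log\log m/\log m)^{1/3}\bigr)$. By \eqref{eq:cfp}, the number of
colours is $o(f(m))$.
\end{proof}

\end{document}
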